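\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\gs}{\mathfrak S}
\newcommand{\M}{\mathfrak M}
\newcommand{\hM}{\hat{\mathfrak M}}
\newcommand{\R}{\mathcal R}
\newcommand{\hR}{\widehat{\mathcal R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\oE}{\mathcal O_{\mathcal E}}
\newcommand{\Ac}{A_{\mathrm{cris}}}
\newcommand{\Bc}{B^+_{\mathrm{cris}}}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\gal}{Gal}
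\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The coefficient ring and the height of $(\varphi,\hat G)$-modules]{A note on the coefficient ring and the height of $(\varphi,\hat G)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime and $K$ a $p$-adic field. We describe Liu's ring $\hR$ explicitly and determine when it is $p$-adically complete. We then remove the $E(u)$-height condition from the theory of $(\varphi,\hat G)$-modules. The resulting objects classify the Galois stable lattices in all representations with non-negative Hodge-Tate weights that become semi-stable over a tamely ramified extension of $K$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns Liu's classification of lattices in semi-stable representations \cite{Liu10}. Fix a prime $p$ and a complete discretely valued field $K$ of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$. Put $G=\gal(\bar K/K)$, and let $E(u)$ be the Eisenstein polynomial of a uniformizer $\pi$. A $(\varphi,\hat G)$-module consists of a Kisin module of finite $E(u)$-height over $\gs=W(k)[\![u]\!]$ \cite{Kis06} and a Galois action defined over a certain subring $\hR$ of $W(R)$. Gao \cite{Gao23} proved that the classification survives when $\hR$ is enlarged to $W(R)$, and Du and Liu \cite{DL} replaced $\hR$ by a prismatic envelope.

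These works leave two questions. First, $\hR$ is defined as an intersection, and Liu asks for its structure. It is recorded in \cite[Remark 1.1.13]{Gao23} and \cite[\S1.1]{DL} that one does not know whether $\hR$ is $p$-adically complete, or whether it is a prism. Second, all three classifications assume that the cokernel of Frobenius is killed by a power of $E(u)$. The study of modules without this assumption is proposed in \cite[Remark 1.1.18]{Gao23}. We treat both questions, for every $p$.

More precisely, let $K_\infty/K$ be the Kummer tower of $\pi$. We construct elements $b_0,b_1,\dots$ of $\hR$ such that each element of Liu's rational ring $\R_{K_0}$ has a unique expansion $\sum a_mb_m$, and belongs to $\hR$ exactly when all $a_m$ belong to $\gs$. It follows that \emph{$\hR$ is $p$-adically complete if and only if it is a prism, if and only if the cyclotomic character of $K_\infty$ is surjective} (Theorem \ref{ring}). In that case $\hR$ equals an explicit topologically free $\gs$-algebra $\cB$, and it always contains $\cB$.

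Next we delete the height condition from Liu's definition and only ask that Frobenius be injective modulo $p$. Over every Frobenius and Galois stable ring between $\cB$ and $W(R)$, \emph{the resulting modules classify the lattices in tamely potentially semi-stable representations with non-negative Hodge-Tate weights} (Theorem \ref{main}). Each lattice with weights at most $r$ has a canonical module of height dividing $u^{p-1}E(u)^r$. The classifications of Liu and Gao are the case in which the factor $u^{p-1}$ is absent. Earlier treatments of potentially semi-stable lattices, such as \cite{Oze} and \cite{CL}, fix an extension of $K$ and use descent data. Here all tame types lie in one category of modules over $\gs$.

The first theorem is proved by Newton interpolation along a very well distributed sequence, as in Amice's work \cite{Ami64}. Bases made of iterates of $\delta$ are familiar from \cite{BS22} and \cite{DL}. The second theorem uses the first, together with the connection of Gao and Poyeton and Gao's theorem on finite $E(u)$-height. Our way of combining that connection with Frobenius is modelled on the theory of consistent differential and Mahler systems \cite{SS19} and on the Frobenius regularization of \cite{Gao23}.

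\section{Preliminaries and the Main Results}

\subsection{Kisin modules}\label{S1}
Put $K_0=W(k)[1/p]$ and $e=[K:K_0]$. Choose compatible $p^n$-th roots $\pi_n$ of $\pi$ and compatible primitive $p^n$-th roots of unity $\zeta_{p^n}$. They define elements $\underline\pi,\underline\epsilon$ of $R=\varprojlim\mathcal O_{\bar K}/p$, whose valuation satisfies $v_R(\underline\pi)=1/e$. Let $K_\infty=\bigcup K(\pi_n)$ and $G_\infty=\gal(\bar K/K_\infty)$. We write
$$A=W(R),\quad \tilde A=W(\Fr R),\quad u=[\underline\pi],\quad q=[\underline\epsilon],\quad w=q-1,\quad t=\log q .$$
Then $g(q)=q^{\chi(g)}$ and $g(u)=q^{c(g)}u$, where $\chi$ is the cyclotomic character and $c:G\to\Z_p$ is a surjective cocycle whose fibres are the cosets $gG_\infty$. The field $K_\infty\cap K(\mu_{p^\infty})$ is $K$ if $p>2$ and lies in $K(\pi_1)$ if $p=2$ (\cite[Lemma 5.1.2]{Liu08}, \cite[Proposition 4.1.5]{Liu10}).

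The inclusion $\gs\subset A$ is faithfully flat \cite[Lemma 4.30]{BMS18}. Let $\theta:A\to\widehat{\mathcal O}_{\bar K}$ and $\nu:A\to W(\bar k)$ be the usual maps; both extend continuously to $\Bc$ after inverting $p$. The element $E_n:=\varphi^n(E)$ generates the prime ideal $\ker(\theta\circ\varphi^{-n})$ of $A$. For $n\ge1$ so does the value $\Phi_{p^n}(q)$ of the cyclotomic polynomial.

Let $S\subset\Ac$ be the $p$-adic completion of $W(k)[u,E^i/i!]_{i\ge1}$, and $S_{K_0}=S[1/p]\subset K_0[\![u]\!]$. We have $E_n\in pS^\times$ for $n\geq 1$. Put $\partial=u\frac d{du}$ and $\delta(x)=(\varphi(x)-x^p)/p$.

\begin{definition}
A \emph{generalized Kisin module} is a finite free $\gs$-module $\M$ with a $\varphi$-semi-linear endomorphism $\varphi$ whose determinant is not divisible by $p$. Its \emph{height divides} $h\in\gs$ if $h$ kills the cokernel of $\gs\otimes_{\varphi,\gs}\M\to\M$. It is \emph{reduced} if its height divides a power of $uE$ and every finitely generated $\varphi$-stable submodule of $\M[1/u]$ lies in $\M$.
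\end{definition}

A Kisin module of height $r$ in the usual sense is one whose height divides $E^r$. It is reduced, because $\varphi$ then multiplies the order of a pole at $u=0$ by $p$.

Let $\oE$ be the $p$-adic completion of $\gs[1/u]$, and $\widehat{\mathcal O^{\rm ur}}\subset\tilde A$ the completion of its maximal unramified extension. By \cite[A.1.2.6]{Fon90}, the functor $T\mapsto M(T)=(T^\vee\otimes\widehat{\mathcal O^{\rm ur}})^{G_\infty}$ is an anti-equivalence from finite free $\Z_p$-representations of $G_\infty$ to finite free \'etale $\varphi$-modules over $\oE$, and $\tilde A\otimes M(T)=T^\vee\otimes\tilde A$. A \emph{model} of $T$ is a $\varphi$-stable $\gs$-submodule spanned by a basis of $M(T)$. Thus every generalized Kisin module is a model of some $T$. Bases are written as rows, and $d$ denotes the rank.

We regard elements of $\Fr\gs$ as meromorphic functions on the open unit disc of $\bar K$. Extend the Frobenius of $K_0$ to an automorphism $\sigma$ of $\bar K$, necessarily isometric, and put $\psi(x)=\sigma^{-1}(x^p)$. Then $\varphi(f)$ has a pole at $x$ if and only if $f$ has a pole at $\psi(x)$.

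\begin{lemma}\label{models}
Let $\M_i$ be a model of $T_i$ for $i=1,2$, and let $f:M(T_1)\to M(T_2)$ be a morphism.
\begin{enumerate}
\item $\M_i\subset T_i^\vee\otimes A$.
\item $f(\M_1)\subset\gs_{(p)}\M_2$, where $\gs_{(p)}$ is the localization of $\gs$ at $(p)$.
\item If $\M_1$ and $\M_2$ are reduced, then $f(\M_1)\subset\M_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coordinates of $\M_i$ in a basis of $T_i^\vee$ span a finitely generated $\varphi$-stable $\gs$-submodule of $\tilde A$. For each $j$, the $j$-th Witt components of its elements form a bounded set which is stable under $p$-th powers. So they lie in $R$.

(2) Let $d$ be the rank of $T_2$ and $\M^+=M(T_2)\cap(T_2^\vee\otimes A)$. By (1), $\M^+$ contains $\M_2$ and $f(\M_1)$. The quotient $\M^+/p$ is a bounded $k[\![u]\!]$-submodule of $M(T_2)/p$, so it is generated by $d$ elements. By $p$-adic approximation the same holds for $\M^+$. Hence $\M^+\subset(\Fr\gs)\M_2\cap M(T_2)=\gs_{(p)}\M_2$.

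(3) The matrices $C$ of $f$ and $P_i$ of $\varphi$ satisfy $CP_1=P_2\varphi(C)$. Let $\Sigma$ be the finite set of nonzero poles of $C$, and suppose it is not empty. If $xE(x)\ne0$, then $x\in\Sigma$ if and only if $\psi(x)\in\Sigma$. Taking for $x$ a smallest element of $\Sigma$ shows that the least absolute value on $\Sigma$ is $|\pi|$. Taking for $\psi(x)$ a largest element shows that the greatest is $|\pi|^p$. This is absurd, so $C$ has entries in $\gs[1/u]$. Since $\M_2$ is reduced, $f(\M_1)\subset\M_2$.
\end{proof}

We shall use two changes of the base field. In both, a basis of $M(T)$ remains a basis of the \'etale $\varphi$-module attached to the larger field.

(a) For $K(\pi_m)$ with uniformizer $\pi_m$, the analogues of $u$, $\gs$ and $M(T)$ are their images under $\varphi^{-m}$. The Eisenstein polynomial is the same element $E(u)$ of $A$.

(b) For $n$ prime to $p$, let $v\in A$ be a Teichm\"uller element with $v^n=u$, and $K'=K(\theta(v))$. Objects attached to $K'$ and its uniformizer $\theta(v)$ carry a prime. We have $\gs'=W(k)[\![v]\!]$, the Eisenstein polynomial is again $E(u)$, and $g(v)=q^{c(g)/n}v$ for $g\in G'=\gal(\bar K/K')$.

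Call a representation of $G$ \emph{tamely semi-stable} if it is semi-stable over a finite tamely ramified extension of $K$. By Abhyankar's lemma, this means semi-stable over some $K'$ as in (b). We give $\Q_p(1)$ the Hodge-Tate weight $1$. The next theorem lists what we take from the literature.

\begin{theorem}\label{known}
Let $T$ be a $G$-stable lattice in a $p$-adic representation $V$ of $G$.
\begin{enumerate}
\item \textup{(\cite{Kis06})} If $V$ is semi-stable, its weights lie in $\{0,\dots,r\}$ if and only if $T$ has a model of height dividing $E^r$.
\item \textup{(\cite{Bre97}, \cite[\S3]{Liu10}; see also \cite[\S3.1]{Oze})} Let $V$ be semi-stable and $\be$ a basis of such a model. The $A$-span of $\varphi(\be)$ is $G$-stable. In $V^\vee\otimes\Bc$ we can write $\varphi(\be)=\bff B$ with $B\in\GL_d(S_{K_0})$ and
$$\varphi(\bff)=\bff P_0,\qquad g(\bff)=\bff\exp(c(g)tN_0)\quad(g\in G),$$
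where $P_0\in\GL_d(K_0)$ and $N_0\in M_d(K_0)$ is nilpotent.
\item \textup{(\cite[Theorem 1.1.16]{Gao23})} If $T$ has a model whose height divides a power of $E$, then $V$ is semi-stable over some $K(\pi_m)$, with non-negative weights.
\item \textup{(\cite{GP21}, \cite[Theorem 1.2.3]{Gao23}, \cite{Poy})} The elements of $M(T)[1/p]$ with overconvergent coordinates in $\tilde A[1/p]$ give a $\varphi$-module $M^\dagger_{\rm rig}$ of rank $d$ over the Robba ring. Put $\lambda=\prod_{n\ge0}E_n/E_n(0)$. There is a connection $\nabla:M^\dagger_{\rm rig}\to\lambda^{-1}M^\dagger_{\rm rig}$ over $\partial$ with $\nabla\varphi=p\varphi\nabla$.
\end{enumerate}
\end{theorem}

\subsection{$(\varphi,\hat G)$-modules}
Let $\kappa_i=p^jj!$ with $j=\fl{i/(p-1)}$. Then
\begin{equation}\label{kappa}
v_p(\kappa_i)=\sum_{n\ge1}\Bigl\lfloor\frac{i}{(p-1)p^{n-1}}\Bigr\rfloor ,
\end{equation}
and $t^i/\kappa_i\in\Ac$ by \cite[\S5.2]{Fon94}. Liu's rings are
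$$\R_{K_0}=\Bigl\{\sum_{i\ge0}f_i\frac{t^i}{\kappa_i}:\ f_i\in S_{K_0},\ f_i\to0\Bigr\},\qquad\hR=\R_{K_0}\cap A .$$
They are stable under $\varphi$ and $G$.

\begin{lemma}\label{facts}
\begin{enumerate}
\item If $x\in\Bc$ and $w^mx\in A$, then $x\in A$.
\item $\Bc$ induces the $(p,u)$-adic topology on $A$, so $A$ is closed in $\Bc$. Likewise $S_{K_0}$ induces the $(p,u)$-adic topology on $\gs$.
\item $A\cap S_{K_0}=\gs$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is Lemma 3.2.2 of \cite{Liu10}: all Frobenius iterates of $w^mx$ lie in $\mathrm{Fil}^mA$, so $w^mx\in w^mA$ by \cite[Proposition 5.1.3]{Fon94}.

(2) For $s\ge1$ consider the Gauss valuation $\omega_s(\sum p^n[x_n])=\inf_n(n+sv_R(x_n))$ of $A[1/p]$ \cite[\S1.4]{FF18}. Since $\omega_s(E)\ge1$, it extends continuously to $\Bc$ and is non-negative on $\Ac$. Taking $s=1$ gives $A\cap p^n\Ac\subset(p,u^e)^nA$. Conversely $u^{ep}\in pS$. Finally $\gs\cap(p,u^e)^nA=(p,u^e)^n$ by faithful flatness.

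(3) Suppose that $f\in A\cap S_{K_0}$ is not in $\gs$. After subtracting a polynomial, its lowest term is $au^j$ with $v_p(a)<0$. For large $s$ we get $\omega_s(f)/s=v_p(a)/s+j/e$, which is strictly increasing in $s$. But $\omega_s(f)/s$ is non-increasing for $f\in A$.
\end{proof}

Write each $m\ge0$ as $m=j+(p-1)\sum_{i\geq 0}m_ip^i$ with $0\le j<p-1$ and $0\le m_i<p$. Define elements of $A$ by
\begin{equation}\label{zm}
z=\frac{\Phi_p(q)}{\varphi(E)},\qquad z_m=w^j\prod_i\delta^i(z)^{m_i},
\end{equation}
and put $\cB=\{\sum_ma_mz_m:\ a_m\in\gs,\ a_m\to0\}\subset A$. A \emph{coefficient ring} is a subring $\cA$ of $A$ which contains $\cB$ and is stable under $\varphi$ and $G$. By Theorem \ref{ring} below, $\cB$, $\hR$ and $A$ are examples.

\begin{definition}\label{def}
A \emph{generalized $(\varphi,\hat G)$-module} over a coefficient ring $\cA$ consists of
\begin{enumerate}
\item a generalized Kisin module $\M$, and
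\item a semi-linear action of $G$ on $\hM=\cA\otimes_{\varphi,\gs}\M$, such that
\item the action commutes with $\varphi$,
\item $G_\infty$ fixes $1\otimes\M$, and
\item for a basis $\be$ of $\M$, the matrix $U_g$ of each $g\in G$ on $1\otimes\be$ has $\nu(U_g)=1$.
\end{enumerate}
A \emph{morphism} is a $\varphi$-equivariant $\gs$-linear map which becomes $G$-equivariant after applying $\tilde A\otimes_{\varphi,\gs}-$. A \emph{meromorphic morphism} is such a map between the localizations $\gs_{(p)}\otimes_\gs\M$.
\end{definition}

When the height divides $E^r$, we recover Liu's objects for $\cA=\hR$, and the Frobenius twisted form of Gao's for $\cA=A$.\footnote{Condition (5) is absent from the arXiv version of \cite{Liu10} and present in the published one. The objects obtained by omitting it are classified in \cite{Oze}. We do not assume that the action is continuous.}

\subsection{The main theorems}
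For an open subgroup $\Gamma$ of $\Z_p^\times$, let $d_n$ be the order of its image modulo $p^n$, and put
$$\Delta_m=\prod_{n\ge1}E_n^{\fl{m/d_n}} .$$
In the next statement $\Gamma=\chi(G_\infty)$, which equals $\chi(G)$ if $p>2$. For $n\ge1$, the minimal polynomial of $\zeta_{p^n}-1$ over $K_\infty$ has degree $d_n$ and coefficients in $\mathcal O_{K(\pi_1)}\subset\mathcal O_{K(\pi_n)}=\theta\varphi^{-n}(\gs)$. Lift it along $\theta\varphi^{-n}$ to a monic polynomial $\Psi_n\in\gs[X]$.

\begin{theorem}\label{ring}
\begin{enumerate}
\item $\cB$ is a subring of $\hR$, stable under $\delta$ and $G$. It is topologically free over $\gs$ on the $z_m$, and $(\cB,(E))$ is a prism.
\item For each $m$, the ideal $\bigcap_{n\geq 1}(E_n,\Psi_n)^{\fl{m/d_n}}$ of $\gs[X]$ contains a monic polynomial $Q_m$ of degree $m$. For any such choice, $b_m=Q_m(w)/\Delta_m$ lies in $\hR$. Each $x\in\R_{K_0}$ has a unique expansion $\sum a_mb_m$ with $a_m\to0$ in $S_{K_0}$, and
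$$x\in\hR\iff a_m\in\gs\ \text{ for all }m .$$
\item The following are equivalent: \textup{(a)} $\chi(G_\infty)=\Z_p^\times$; \textup{(b)} $\hR=\cB$; \textup{(c)} $(\hR,(E))$ is a prism; \textup{(d)} $\hR$ is $p$-adically complete.
\end{enumerate}
\end{theorem}

Following Liu, put $\hat T(\hM)=\Hom_{\cA,\varphi}(\hM,A)$, on which $g\in G$ acts by $f\mapsto gfg^{-1}$.

\begin{theorem}\label{main}
Let $\cA$ be any coefficient ring.
\begin{enumerate}
\item $\hat T$ is an anti-equivalence from the category of all generalized $(\varphi,\hat G)$-modules over $\cA$, with meromorphic morphisms, to the category of $G$-stable $\Z_p$-lattices in tamely semi-stable representations with non-negative Hodge-Tate weights.
\item $\hat T$ is an anti-equivalence from the category of reduced generalized $(\varphi,\hat G)$-modules over $\cA$ of height dividing $u^{p-1}E^r$, with ordinary morphisms, to the category of such lattices with weights in $\{0,\dots,r\}$.
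\item If $\det\varphi_\M$ is not divisible by $u$, then $\hat T(\hM)[1/p]$ is semi-stable. In \textup{(2)}, the semi-stable lattices correspond exactly to the modules of height dividing $E^r$.
\end{enumerate}
\end{theorem}

\section{The Proofs of the Main Theorems}

\subsection{The structure of $\hR$}
We first make a formal copy of $\R_{K_0}$. Put
$$\F_0=\Bigl\{\sum f_i\frac{Y^i}{\kappa_i}:\ f_i\in S,\ f_i\to0\Bigr\}\subset K_0[\![u,Y]\!],\qquad\F=\F_0[1/p],$$
and let $\varphi(Y)=pY$. By \eqref{kappa}, $\kappa_i\kappa_j$ divides $\kappa_{i+j}$, and $p\kappa_i^p$ divides $\kappa_{pi}$ for $i\ge1$. For the extra factor $p$, use the first $n$ with $(p-1)p^{n-1}>i$. Hence $\F_0$ is a ring on which $\varphi$ lifts Frobenius, so it is stable under $\delta$.

Let $X=\exp(Y)-1$. We have $X/Y=\sum Y^i/(i+1)!$ and $Y/X=\sum(-X)^i/(i+1)$, and the numbers $\kappa_i/(i+1)!$ lie in $\Z_p$ and tend to $0$. So $Y$ may be replaced by $X$ in the definition of $\F_0$.

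For $c\in\Z_p$, the substitution $Y\mapsto ct$ is a continuous $\varphi$-equivariant homomorphism $\F\to\Bc$, which we write $F\mapsto F[c]$. It sends $X$ to $q^c-1$. Its image lies in $\R_{K_0}$, with equality for $c=1$, and
\begin{equation}\label{equiv}
h(F[c])=F[\chi(h)c]\qquad(h\in G_\infty).
\end{equation}
The map $F\mapsto F[1]$ is injective. Indeed, if $F[1]=0$, then the convergent power series $c\mapsto F[c]$ vanishes on the open set $\chi(G_\infty)$, so its coefficients vanish.

\begin{definition}
Let $\Gamma\subset\Z_p^\times$ be an open subgroup. A \emph{$\Gamma$-sequence} is a sequence of polynomials $\beta_m\in S_{K_0}[X]$, $m\geq0$, such that $\beta_m$ has degree $m$, its leading coefficient lies in $\Delta_m^{-1}\gs^\times$, and $\beta_m[c]\in A$ for all $c\in\Gamma$.
\end{definition}

\begin{lemma}\label{key}
Let $(\beta_m)$ be a $\Gamma$-sequence, let $a_m\to0$ in $\Bc$, and put $F(c)=\sum a_m\beta_m[c]$ for $c\in\Gamma$. If $F$ takes values in $A$, then all $a_m$ lie in $A$. If $F=0$, then all $a_m$ vanish.
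\end{lemma}

\begin{proof}
Choose compatible bijections from $\Z/d_n$ to the image of $\Gamma$ modulo $p^n$. They give $c_0,c_1,\ldots\in\Gamma$ such that $c_i\equiv c_j\bmod p^n$ if and only if $d_n\mid i-j$. Put $w_j=q^{c_j}-1$. For $i\ne j$, the difference $w_j-w_i$ is a unit of $A$ times $w\prod_{d_n\mid i-j}E_n$. If $j\le m$, at most $\fl{m/d_n}$ indices $i\le m$ other than $j$ are congruent to $j$ modulo $d_n$. Therefore
$$L_m(F)=\sum_{j=0}^m\frac{w^m\Delta_m}{\prod_{i\le m,\,i\ne j}(w_j-w_i)}\,F(c_j)$$
is an $A$-linear combination of values of $F$. We apply $L_m$ to polynomials through $c\mapsto\beta[c]$. The formula for divided differences gives
\begin{equation}\label{divdiff}
L_m(X^i)=w^m\Delta_m\,h_{i-m}(w_0,\dots,w_m),
\end{equation}
where $h_j$ is the complete symmetric polynomial of degree $j$, and $h_j=0$ for $j<0$.

It follows that $L_m(\beta_j)=w^mD_{mj}$ with $D_{mj}\in\Bc$, where $D_{mj}=0$ for $j<m$ and $D_{mm}\in\gs^\times$. Since $L_m(\beta_j)\in A$, Lemma \ref{facts} (1) gives $D_{mj}\in A$. So the infinite triangular matrix $D$ has an inverse with entries in $A$. Now $L_m(F)=w^my_m$ with
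\begin{equation}\label{ym}
y_m=\sum_{j\ge m}D_{mj}a_j .
\end{equation}
Since $a_j\to0$ and $A$ is bounded in $\Bc$, we have $y_m\to0$ and $a_j=\sum_{m\ge j}(D^{-1})_{jm}y_m$. If $F$ takes values in $A$, then $y_m\in A$ by Lemma \ref{facts} (1), and $a_j\in A$ by Lemma \ref{facts} (2). If $F=0$, then all $y_m$ vanish, and so do all $a_j$.
\end{proof}

Define $\alpha_m\in S_{K_0}[X]$ by the formula \eqref{zm} for $z_m$, with $X$ in place of $w$ and $\tilde z=\Phi_p(1+X)/E_1$ in place of $z$. Thus $\alpha_m[1]=z_m$.

\begin{lemma}\label{alpha}
The $\alpha_m$ form a $\Z_p^\times$-sequence. For each $m$, the polynomials $\alpha_0,\dots,\alpha_m$ span the same $S$-module as the $X^i/\kappa_i$ with $i\le m$. In particular, the $\alpha_m$ form a topological basis of $\F_0$ over $S$.
\end{lemma}

\begin{proof}
Here $d_n=(p-1)p^{n-1}$. For $c\in\Z_p^\times$ we have $\tilde z[c]=\Phi_p(q^c)/E_1\in A$. Since $A$ is stable under $\delta$, we get $\alpha_m[c]\in A$.

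We claim that $\delta^i(\tilde z)$ has degree $d_{i+1}$ and leading coefficient $\varepsilon/\Delta$, where $\Delta=\Delta_{d_{i+1}}$ and $\varepsilon\in\gs^\times$. This is clear for $i=0$. Assume it for $i$, and note that
$$\Delta_{d_{i+2}}=\Delta^pE_{i+2}=E_1^{p^{i+1}}\varphi(\Delta).$$
As $\varphi(X)$ is monic of degree $p$, the coefficient of $X^{d_{i+2}}$ in $\delta^{i+1}(\tilde z)$ is
$$\delta(\varepsilon/\Delta)=\frac{\varphi(\varepsilon)E_1^{p^{i+1}}-\varepsilon^pE_{i+2}}{p\,\Delta_{d_{i+2}}}.$$
The numerator is divisible by $p$ in $\gs$, and its constant term has valuation $1$. This proves the claim. Since $\Delta_m=\prod_i\Delta_{d_{i+1}}^{m_i}$, the first assertion follows.

We have $\Phi_p(1+X)\equiv X^{p-1}\bmod p$ and $\kappa_{p-1}=p$. So $\tilde z\in\F_0$, and hence $\alpha_m\in\F_0$. By \eqref{kappa}, the leading coefficient of $\alpha_m$ lies in $\kappa_m^{-1}S^\times$. This gives the remaining assertions.
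\end{proof}

\begin{proof}[Proof of Theorem \ref{ring}]
(1) Let $\F^+$ be the ring of $F\in\F$ with $F[c]\in A$ for all $c\in\Z_p^\times$. It is stable under $\delta$. By Lemmas \ref{key}, \ref{alpha} and \ref{facts}, it consists of the sums $\sum a_m\alpha_m$ with $a_m\to0$ in $\gs$. So $F\mapsto F[1]$ identifies $\F^+$ with $\cB$. Hence $\cB$ is a $\delta$-subring of $\hR$ which is topologically free over $\gs$. In particular it is $(p,E)$-adically complete, and $(\cB,(E))$ is a prism over $(\gs,(E))$.

For $g\in G$ and $F\in\F^+$, put $F^g=F(u\exp(c(g)Y),\chi(g)Y)$. This lies in $\F$, because for $f\in S$ and $c\in\Z_p$ we have
\begin{equation}\label{taylor}
f(u\exp(cY))=\sum_i\partial^i(f)\,\frac{(cY)^i}{i!}\in\F_0 .
\end{equation}
Given $c\in\Z_p^\times$, choose $g'\in G$ with $c(g')=c\cdot c(g)$. Then $F^g[c]=g'(F[c\chi(g)/\chi(g')])$ lies in $A$. Thus $g(F[1])=F^g[1]\in\cB$.

(2) Let $\Gamma=\chi(G_\infty)$, and take the $w_j$ from the proof of Lemma \ref{key}. Under $\theta\varphi^{-n}$, any $d_n$ consecutive $w_j$ map to the conjugates of $\zeta_{p^n}-1$ over $K_\infty$. So the product of the corresponding factors $X-w_j$ is congruent to $\Psi_n$ modulo $E_n$. Therefore
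$$\prod_{j<m}(X-w_j)\in(E_n,\Psi_n)^{\fl{m/d_n}}A[X]\qquad\text{for all }n\geq1 .$$
Let $J$ be the $\gs$-module of polynomials of degree at most $m$ in $\bigcap_n(E_n,\Psi_n)^{\fl{m/d_n}}$. Only finitely many of these ideals are proper, and flat base change preserves finite intersections. So $A\otimes_\gs J$ contains a monic polynomial of degree $m$. By faithful flatness the coefficients of $X^m$ in $J$ generate the unit ideal, and $Q_m$ exists.

For $c\in\Gamma$ we have $\Psi_n[c]\in E_nA$. The $E_n$ are pairwise non-associated prime elements of $A$, so $Q_m[c]\in\Delta_mA$. Thus $\beta_m=Q_m/\Delta_m$ is a $\Gamma$-sequence, and $b_m=\beta_m[1]\in\hR$.

Each $\alpha_i$ is an $S_{K_0}$-linear combination of $\beta_0,\dots,\beta_i$. Its coefficients lie in $A\cap S_{K_0}=\gs$ by Lemma \ref{key}. Lemma \ref{alpha} now gives $X^i/\kappa_i=\sum_{m\le i}s_{im}\beta_m$ with $s_{im}\in S$. Consequently
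\begin{equation}\label{expand}
x=\sum_if_i\frac{w^i}{\kappa_i}\in\R_{K_0}\quad\text{equals}\quad\sum_ma_mb_m,\quad\text{where}\quad a_m=\sum_{i\ge m}f_is_{im}\to0 .
\end{equation}
For any expansion $x=\sum a_mb_m$ with $a_m\to0$ in $S_{K_0}$, the sums $\sum a_m\beta_m[c]$ with $c\in\Gamma$ are the $G_\infty$-conjugates of $x$, by \eqref{equiv}. So Lemmas \ref{key} and \ref{facts} give both the uniqueness and the criterion for $x\in A$.

(3) If (a) holds, then \eqref{equiv} shows that $F[1]\in A$ implies $F\in\F^+$, which is (b). Part (1) shows that (b) implies (c). A $p$-torsion free prism is $p$-adically complete, so (c) implies (d).

Suppose that (a) fails. Then $d_n\le(p-1)p^{n-1}$ for all $n$, with strict inequality for some $n$. By \eqref{kappa},
$$\ell_m:=v_p(\Delta_m(0))-v_p(\kappa_m)\longrightarrow\infty .$$
Take $x$ as in \eqref{expand} and define $y_m$ by \eqref{ym}. By \eqref{divdiff},
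$$y_m=\sum_if_i\,\Delta_m\kappa_i^{-1}h_{i-m}(w_0,\dots,w_m).$$
Since $\nu(w_j)=0$, we get $\nu(y_m)=f_m(0)\Delta_m(0)/\kappa_m$. Hence $v_p(\nu(y_m))-\ell_m\to\infty$ for every $x\in\R_{K_0}$.

Now choose $m(1)<m(2)<\cdots$ with $\ell_{m(j)}\ge j$, and consider $x=\sum_jp^jb_{m(j)}\in A$. For this expansion, \eqref{ym} shows that $y_{m(j)}\in p^jA^\times$. So $v_p(\nu(y_{m(j)}))-\ell_{m(j)}\le0$ for all $j$, and $x\notin\R_{K_0}$ by the uniqueness in (2). The partial sums of $x$ are thus a $p$-adic Cauchy sequence in $\hR$ with no limit in $\hR$, and (d) fails.
\end{proof}

\subsection{The image of $\hat T$}
Let $\hM$ be a generalized $(\varphi,\hat G)$-module, and let $T$ be the representation of $G_\infty$ of which $\M$ is a model. The map $1\otimes\varphi$ identifies $\tilde A\otimes_\cA\hM$ with $T^\vee\otimes\tilde A$. It identifies $\hM$ with the $\cA$-span of $\varphi(\M)$, which lies in $T^\vee\otimes A$ by Lemma \ref{models} (1). As $\tilde A^{\varphi=1}=\Z_p$, we obtain $\hat T(\hM)=T$. The resulting action of $G$ on $T$ extends that of $G_\infty$, and $U_g$ is the matrix of $g$ on $\varphi(\be)$.

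This action is continuous. Indeed, choose $\tau\in G$ with $\chi(\tau)=1$ and $c(\tau)\ne0$, and let $G_1$ be the closed subgroup it generates. Subgroups of finite index in $G_1$ are open, so $G_1$ acts continuously. The product map from $G_1\times G_\infty$ onto the open set $c^{-1}(c(\tau)\Z_p)$ is a quotient map by compactness. So the action is continuous near $1$.

The next proposition does not use condition (5) of Definition \ref{def}.

\begin{prop}\label{pst}
Let $T$ be a lattice in a representation $V$ of $G$. Suppose that $T$ has a model, with basis $\be$ and $\varphi(\be)=\be P$. Then $V$ has non-negative weights and is semi-stable over $K'(\pi_m)$, for some $m$ and some $K'$ as in \S\ref{S1} \textup{(b)}. If $u\nmid\det P$, we may take $K'=K$.
\end{prop}

\begin{proof}
By Lemma \ref{models} (1), $\be$ has overconvergent coordinates, so it is a basis of $M^\dagger_{\rm rig}$. Write $\nabla\be=\be N$. The matrix $N$ is meromorphic on an annulus $s_0<|u|<1$, its poles there are zeros of $\lambda$, and
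\begin{equation}\label{NP}
NP+\partial P=pP\varphi(N).
\end{equation}

\emph{Step 1: $N$ is meromorphic on the open unit disc.} A meromorphic function on $s<|u|<1$ is uniquely of the form $\sum_{i<p}u^i\varphi(f_i)$ with $f_i$ meromorphic on $s^p<|u|<1$. If $N$ extends to $s<|u|<1$, then so does $\varphi(N)$ by \eqref{NP}, and hence $N$ extends to $s^p<|u|<1$. By induction $N$ extends to the punctured disc.

Choose $0<\rho<1$ such that $\det P$ has no zero with $0<|x|\le\rho$. By \eqref{NP}, such an $x$ is a pole of $N$ if and only if $\psi(x)$ is. So the finite numbers $n_j$ of poles with $\rho^{p^{j+1}}<|x|\le\rho^{p^j}$ satisfy $n_j=pn_{j+1}$. They must all vanish.

Let $|\cdot|_s$ be the Gauss norm of radius $s$. Choose $a\geq0$ with $|p^{-1}P^{-1}|_s\le s^{-a}$ for $s\le\rho$. By \eqref{NP}, the function $\mu(s)=\log\max(1,|N|_s)/\log(1/s)$ satisfies $\mu(s^p)\le(\mu(s)+a)/p$. It is therefore bounded along $s=\rho^{p^j}$, and $N$ has at most a pole at $0$.

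\emph{Step 2: the singularity at $0$.} We use the classical theory of connections over $K_0(\!(u)\!)$, see \cite[\S\S11--12]{Kat70}. Let $N_j$ be the matrix of $\nabla^j$ on $\be$. The Katz rank $\lim_j\max(0,-\mathrm{ord}_uN_j)/j$ is independent of the basis, and vanishes exactly when $\nabla$ is regular. The matrix of $\nabla^j$ on $\varphi(\be)$ is $p^j\varphi(N_j)$. So the rank equals $p$ times itself, and $\nabla$ is regular.

Applying $\varphi$ to a basis in which $\nabla$ has no pole shows that $a\mapsto p\sigma(a)$ permutes the exponents of $\nabla$ in $\bar K/\Z$. So each exponent $a$ satisfies $p^j\sigma^j(a)-a=i$ for some $j\ge1$ and $i\in\Z$. Then $a-i/(p^j-1)$ is fixed by $p^j\sigma^j$, hence is zero. The exponents thus have a common denominator $n$ prime to $p$. If $u\nmid\det P$, then \eqref{NP} shows that $N$ has no pole at $0$ and that $N(0)$ is conjugate to $p\sigma(N(0))$. In that case $N(0)$ is nilpotent and we take $n=1$.

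Replace $K$ by the corresponding $K'$, and $\nabla$ by $n\nabla$. The exponents are now integers. So there is $Z\in\GL_d(K_0(\!(u)\!))$ such that $\nabla$ has a constant nilpotent matrix $N_*$ on $\be Z$. The $K_0$-span of $\be Z$ is $\ker\nabla^d$, which is $\varphi$-stable. Hence
\begin{equation}\label{Z}
NZ+\partial Z=ZN_*,\qquad P\varphi(Z)=ZP_*\quad\text{with }P_*\in\GL_d(K_0).
\end{equation}
Put $\Lambda(Z')=P\varphi(Z')P_*^{-1}$, and let $Z_0$ be the sum of the terms of $Z$ of degree at most $0$. Then $Z_1=\Lambda(Z_0)-Z_0$ lies in $uM_d(\gs[1/p])$, and $Z=Z_0+\sum_{j\ge0}\Lambda^j(Z_1)$. The $j$-th term lies in $p^{-b(j+1)}u^{p^j}M_d(\gs)$ for a fixed $b$. So $Z$ is analytic on the whole punctured disc.

Moreover $\partial(Z^{-1})=Z^{-1}N-N_*Z^{-1}$, and $\partial$ raises the order of a pole at $x\neq0$. So $Z$ is invertible at each $x\ne0$ which is not a pole of $N$.

\emph{Step 3: a new model.} Choose $m$ so large that, on $|u|\ge|\pi_m|$, the matrix $P$ is invertible and the poles of $N$ are zeros of $\lambda$. A reflexive $\gs$-lattice in $(\Fr\gs)^d$ can be modified arbitrarily at finitely many primes of height one, and every such lattice is free. Also, $Z$ is invertible at all but finitely many points with $|x|<|\pi_m|$. Hence there is $C\in\GL_d(\gs_{(p)})$ such that
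\begin{itemize}
\item $C$ is analytic and invertible on $|u|\ge|\pi_m|$;
\item $Z^{-1}C$ is analytic and invertible on $|u|<|\pi_m|$.
\end{itemize}
By \eqref{Z}, the matrix of $\varphi$ on $\be C$ is
$$C^{-1}P\varphi(C)=(C^{-1}Z)\,P_*\,\varphi(Z^{-1}C).$$
The left side is analytic and invertible on $|u|\ge|\pi_{m+1}|$. On $|u|<|\pi_{m+1}|$ the right side is analytic. It is invertible except possibly at the zeros of $\lambda$ with $|\pi_m|\le|x|<|\pi_{m+1}|$, and these are the zeros of $E_m$. So $\be C$ spans a model whose height divides a power of $E_m$.

Therefore $\varphi^{-m}(\be C)$ spans a model for the field $K(\pi_m)$ whose height divides a power of $E$. We conclude by Theorem \ref{known} (3), after increasing $m$.
\end{proof}

\begin{prop}\label{tame}
If $T=\hat T(\hM)$, then $V=T[1/p]$ is semi-stable over the field $K'$ of Proposition \ref{pst}.
\end{prop}

\begin{proof}
We only use that $U_g\in\GL_d(A)$ and $\nu(U_g)=1$, so we may assume $K'=K$. Thus $V$ is semi-stable over $L=K(\pi_m)$. Let $u_L$, $\gs_L$, $S_L$ be attached to $L$, and apply Theorem \ref{known} (1) and (2) over $L$. Then $\mathbf d=\bff\exp(-\log(u_L)N_0)$ is a basis of $(V^\vee\otimes B_{\rm st})^{\gal(\bar K/L)}$. By Lemma \ref{models} (2), $\gs_L\M$ and the model given by Theorem \ref{known} (1) agree over $\Fr\gs_L$. Hence
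$$h\,\varphi(\be)=\mathbf d\,B_1,$$
where $0\ne h\in\gs_L$, the matrix $B_1$ has entries in $S_L[1/p][\log u_L]$, and $\det B_1$ is a nonzero element of $S_L[1/p]$.

Let $g$ lie in the inertia subgroup of $G$. This group acts linearly on $D_{\rm pst}(V^\vee)$ through a finite quotient. So $g(\mathbf d)=\mathbf d\rho_g$ with $\rho_g\in\GL_d(K_0^{\rm ur})$ of finite order, and
$$g(h)B_1U_g=h\rho_g\,g(B_1).$$
Extend $\theta_j=\theta\circ\varphi^j$ to $\Bc[\log u]$ by $\log u\mapsto0$. This map is $G$-equivariant. For $j\ge m$ it sends $u_L$ to $\pi^{p^{j-m}}$, so it maps $h$ and the entries of $B_1$ into $K$. For large $j$ we have $\theta_j(h\det B_1)\ne0$, because the lowest term of this power series dominates. So $\theta_j(U_g)$ is conjugate to $\varphi^j(\rho_g)$, and has finite order.

On the other hand $\theta_j(x)\to0$ for every $x\in\ker(\nu|_A)$. Thus $\theta_j(U_g)\equiv1\bmod p^2$ for large $j$, which forces $\theta_j(U_g)=1$ and $\rho_g=1$. Inertia acts trivially on $D_{\rm pst}(V^\vee)$, so $V$ is semi-stable.
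\end{proof}

So $\hat T$ takes values in the category named in Theorem \ref{main} (1), and the first assertion of Theorem \ref{main} (3) holds. A $G$-equivariant map $T_2\to T_1$ is the same as a morphism $M(T_1)\to M(T_2)$ which is $G$-equivariant over $\tilde A$. Hence Lemma \ref{models} (2) and (3) give full faithfulness in Theorem \ref{main} (1) and (2).

\subsection{The essential surjectivity of $\hat T$}
Let $T$ be a lattice in a representation $V$ with weights in $\{0,\dots,r\}$, semi-stable over the field $K'$ of degree $n$ from \S\ref{S1} (b). Write $M=M(T)$. The \'etale $\varphi$-module attached to $K'$ is $M'=\bigoplus_{0\leq i<n}v^iM$. Let $\M'\subset M'$ be a model over $\gs'$ of height dividing $E^r$.

\begin{lemma}\label{descent}
$\M=\M'\cap M$ is a reduced model of $T$, and $v^{n-1}\M'\subset\gs'\M$. For $s\ge0$, the height of $\M$ divides $u^{p-1}E^s$ if and only if the weights of $V$ are at most $s$.
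\end{lemma}

\begin{proof}
The elements $v^{pi}$ with $0\le i<n$ form a basis of $\gs'[1/u]$ over $\gs[1/u]$. So $\M'$ is also a reduced generalized Kisin module over $\gs$. The projection $\mathrm{pr}:M'\to M\subset M'$ commutes with $\varphi$, because $p\nmid n$. By Lemma \ref{models} (3) it preserves $\M'$. Hence $\M=\mathrm{pr}(\M')$ is a direct summand of $\M'$, and is a reduced model of $T$.

If $x=\sum v^ix_i\in\M'$ with $x_i\in M$, then $x_0\in\M$, and $ux_i=\mathrm{pr}(v^{n-i}x)\in\M$ for $i\geq1$. So $v^{n-1}x\in\gs'\M$. Bases of $\M$ and $\M'$ are thus related by
\begin{equation}\label{C}
\be=\be'C,\qquad C\in M_d(\gs'),\quad v^{n-1}C^{-1}\in M_d(\gs').
\end{equation}
Their Frobenius matrices satisfy $P^{-1}=\varphi(C)^{-1}P'^{-1}C$. If $E^sP'^{-1}$ is integral, then the entries of $E^sP^{-1}$ lie in $v^{-p(n-1)}\gs'\cap\oE\subset u^{1-p}\gs$. Conversely, if $u^{p-1}E^sP^{-1}$ is integral, then $P'^{-1}$ has a pole of order at most $s$ along $E$, and it has no other poles. Now apply Theorem \ref{known} (1) over $K'$.
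\end{proof}

Let $U_g\in\GL_d(\tilde A)$ be the matrix of $g\in G$ on the basis $\varphi(\be)$ of $T^\vee\otimes\tilde A$.

\begin{prop}\label{stable}
For all $g\in G$ we have $U_g\in M_d(\cB)$ and $\nu(U_g)=1$.
\end{prop}

\begin{proof}
Since $G_\infty$ fixes $\be$, the matrix $U_g$ depends only on $c=c(g)$. Call it $U(c)$. Then
\begin{equation}\label{Uc}
h(U(c))=U(\chi(h)c)\qquad(h\in G_\infty).
\end{equation}
Apply Theorem \ref{known} (2) over $K'$ to write $\varphi(\be')=\bff B$. Applying $\varphi$ gives $B=P_0\varphi(BP'^{-1})$, so the entries of $B$ lie in $K_0[\![v^p]\!]$. Put $B_2=B\varphi(C)$ and
$$H=\varphi(uC^{-1})\,B^{-1}\exp(YN_0/n)\,B_2\bigl(v\exp(Y/n)\bigr).$$
By \eqref{C} and \eqref{taylor}, the entries of $H$ lie in $\F'\cap v^pK_0[\![v^p,Y]\!]$. Every $c\in\Z_p$ is $c(g)$ for some $g\in G'$. Computing with this $g$ gives $H[c]=u^pU(c)$. This matrix has entries in $A$, by \eqref{C} and the $G'$-stability of the $A$-span of $\varphi(\be')$.

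The polynomials $\alpha_m$ are the same for $K$ and $K'$. Write $H=\sum a_m\alpha_m$ with $a_m\to0$ in $M_d(S'_{K_0})$. Lemmas \ref{key} and \ref{facts} (3) give $a_m\in M_d(\gs')$. For $h\in G_\infty$, the relations \eqref{equiv} and \eqref{Uc} give
$$\sum_m(h(a_m)-a_m)\,\alpha_m[c]=0\qquad\text{for all }c\in\Z_p^\times .$$
By Lemma \ref{key} again, $G_\infty$ fixes $a_m$. So its entries lie in $\gs'\cap\oE=\gs$.

Thus the exponents of $v$ in $H$ are positive multiples of both $p$ and $n$, and $u^p$ divides $H$ in $K_0[\![u,Y]\!]$. The $a_m$ are convergent $S$-linear combinations of the coefficients of $H$ in the basis $Y^i/\kappa_i$. So $a_m\in u^pM_d(\gs)$, and $u^{-p}a_m\to0$ in $M_d(\gs)$. Put $H_0=\sum u^{-p}a_m\alpha_m\in M_d(\F^+)$. The ring $\F^+$ is stable under $Y\mapsto cY$ for $c\in\Z_p^\times$, so $U(c)=H_0[c]\in M_d(\cB)$ for such $c$. Since $H_0|_{Y=0}=1$, we also have $\nu(U(c))=1$.

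This proves the proposition for $g$ outside the proper subgroup $c^{-1}(p\Z_p)=\gal(\bar K/K(\pi_1))$. Every element of that subgroup is a product of two elements outside it. We conclude from $U_{gg'}=U_g\,g(U_{g'})$ and the $G$-stability of $\cB$ and $\ker\nu$.
\end{proof}

By Proposition \ref{stable}, the $\cA$-span of $\varphi(\M)$ is a reduced generalized $(\varphi,\hat G)$-module over any coefficient ring $\cA$, and its image under $\hat T$ is $T$. This proves Theorem \ref{main} (1). By Lemma \ref{models} (3), $\M$ is the only reduced model of $T$, so Lemma \ref{descent} gives Theorem \ref{main} (2). If $V$ is semi-stable, we may take $n=1$, and the height of $\M$ divides $E^r$. The converse follows from the first assertion of Theorem \ref{main} (3). The proof of Theorem \ref{main} is complete.

\begin{example}
(1) Let $p>2$. If $K=K_0$, then $\hR=\cB$. If $\zeta_p\in K$, then $\hR$ is not $p$-adically complete. For $p=2$ the answer can depend on the uniformizer. Over $\Q_2$, the ring $\hR$ is complete for $\pi=10$ and is not complete for $\pi=2$, because $\Q_2(\mu_{2^\infty})$ contains $\sqrt2$ but not $\sqrt{10}$.

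(2) Let $\M=\gs e_1\oplus\gs e_2$ with $\varphi(e_1)=e_2$ and $\varphi(e_2)=u^{p-1}e_1$. For $n=p+1$, this is the direct summand $\gs v\oplus\gs v^p$ of $\gs'$, so it is reduced. The formula
$$g(1\otimes e_i)=q^{c(g)p^i/(p+1)}\otimes e_i\qquad(i=1,2)$$
makes it a generalized $(\varphi,\hat G)$-module. By Theorem \ref{main}, its representation has both weights $0$ and is tamely semi-stable but not semi-stable. Its height does not divide $u^{p-2}E^r$ for any $r$. So the exponent $p-1$ in Theorem \ref{main} (2) cannot be lowered.
\end{example}

\end{document}
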